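\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb R^N}
\newcommand{\HD}{H^1_{\rm Dunkl}}
\newcommand{\BMO}{{\rm BMO}(\mathbf X)}
\newcommand{\bS}{\mathbf S}
\newcommand{\bN}{\mathbf N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Characterizations of $H^1$ by rough Dunkl multipliers]{Characterizations of $H^1$ by systems of Dunkl multipliers without smoothness or homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an irreducible root system with a positive multiplicity function, we determine which finite systems of Dunkl multiplier operators characterize the Hardy space $\HD$. The symbol $\theta:\RN\to\mathbb C^n$ is only assumed to be bounded and measurable. The system characterizes $\HD$ if and only if it is bounded from $\HD$ to $L^1$, its symbol has no zeros, and the vectors $\theta(\xi)$, $\theta(-\xi)$ are uniformly linearly independent near $0$ and near $\infty$. This criterion is false for every other root system, including the classical case. It becomes true for all root systems under a square Dini condition on the kernels. The same criterion decides when all ${\rm BMO}$ functions have a Fefferman--Stein decomposition by the system.
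\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the work of Fefferman and Stein \cite{FS}, the real Hardy space $H^1(\RN)$ consists of the integrable functions with integrable Riesz transforms. Suppose that $\theta=(\theta_1,\dots,\theta_n)$ is homogeneous of degree zero and smooth away from the origin. Then the Fourier multipliers with symbols $\theta_1,\dots,\theta_n$ characterize $H^1(\RN)$ exactly when
\begin{equation}\label{eq:star}\tag{$\star$}
\operatorname{rank}\begin{pmatrix}\theta_1(\xi)&\dots&\theta_n(\xi)\\ \theta_1(-\xi)&\dots&\theta_n(-\xi)\end{pmatrix}=2\qquad\text{for all }|\xi|=1.
\end{equation}
Sufficiency is due to Uchiyama \cite{U} and necessity to Janson \cite{J}.

This paper concerns the rational Dunkl setting. Let $R\subset\RN$ be a normalized root system with a multiplicity function $k\geq0$. Roots of multiplicity zero do not affect the Dunkl operators, and we discard them. Thus $k>0$ on $R$, and $R=\emptyset$ in the classical case. Let
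\[
dw(x)=w(x)\,dx=\prod_{\alpha\in R}|\ip\alpha x|^{k(\alpha)}\,dx,
\]
let $\cF$ be the Dunkl transform, and write $m(D)f=\cF^{-1}(m\cF f)$. The symbol $\|\cdot\|_p$ denotes the norm of $L^p(dw)$. The space $\HD$ consists of those $f\in L^1(dw)$ for which
\[
\|f\|_{\HD}=\Big\|\sup_{|x'-\cdot|^2<t}|e^{t\Delta_k}f(x')|\Big\|_1<\infty .
\]
Anker, Dziuba\'nski and Hejna \cite{ADH} characterized it by the Dunkl--Riesz transforms. Dziuba\'nski and Hejna \cite{DH} then proved that \eqref{eq:star} is sufficient for smooth homogeneous systems containing the identity, by adapting the constructions of Uchiyama and of Christ and Geller \cite{CG}. They asked whether it is necessary.

We consider an arbitrary bounded measurable symbol $\theta:\RN\to\mathbb C^n$ and the system $\bS=(\bS^{\{1\}},\dots,\bS^{\{n\}})=\theta(D)$. For $f\in L^1(dw)$ we write $\bS f\in L^1(dw)$ if $\theta\cF f$ is almost everywhere equal to the Dunkl transform of an integrable function, which is then denoted by $\bS f$. We call $\bS$ \emph{bounded} if it maps $\HD$ boundedly into $L^1(dw)$. We say that $\bS$ \emph{characterizes} $\HD$ if
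\[
\HD=\{f\in L^1(dw):\bS f\in L^1(dw)\}\quad\text{and}\quad C^{-1}\|f\|_{\HD}\le\|\bS f\|_1\le C\|f\|_{\HD}.
\]
Let
\[
\mathfrak s(\xi)=\min\{|z\theta(\xi)+z'\theta(-\xi)|:\ z,z'\in\mathbb C,\ |z|^2+|z'|^2=1\},
\]
so that \eqref{eq:star} says that $\mathfrak s>0$ on the unit sphere. The condition which replaces \eqref{eq:star} is
\begin{equation}\label{eq:tri}\tag{$\triangle$}
\theta(\xi)\neq0\ \text{ for all }\xi\ne0,\qquad \liminf_{\xi\to0}\mathfrak s(\xi)>0,\qquad \liminf_{|\xi|\to\infty}\mathfrak s(\xi)>0 .
\end{equation}
We call $R$ \emph{irreducible} if $R\neq\emptyset$ and there is no orthogonal decomposition $\RN=X'\oplus X''$ into non-zero subspaces with $R\subset X'\cup X''$. Our main result is the following.

\begin{theorem}\label{teo:main}
Let $R$ be irreducible and let $\theta:\RN\to\mathbb C^n$ be bounded and measurable. If $\bS$ is bounded, then $\theta$ is continuous on $\RN\setminus\{0\}$ after a modification on a null set. The system $\bS$ characterizes $\HD$ if and only if it is bounded and this continuous symbol satisfies \eqref{eq:tri}.
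\end{theorem}

Boundedness is one half of the definition of a characterization, so the theorem has no regularity hypothesis at all. If $\theta_1\equiv1$, then \eqref{eq:tri} simply says that $|\theta(\xi)-\theta(-\xi)|$ is bounded below near $0$ and near $\infty$.

Theorem \ref{teo:main} has no classical counterpart. When $k=0$, composing one operator of the system with a translation preserves the characterization, but it may destroy the rank condition. In fact, irreducibility is exactly the right assumption.

\begin{proposition}\label{prop:red}
If $R$ is not irreducible, then there is a bounded symbol, continuous on $\RN\setminus\{0\}$, which violates \eqref{eq:tri} and whose system characterizes $\HD$.
\end{proposition}

For a general root system, some regularity is needed, but only near the cone
\[
\Sigma=\big\{\xi\neq0:\ \text{the roots $\alpha$ with }\ip\alpha\xi\neq0\text{ do not span }\RN\big\}.
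\]
Let $K_m(x,y)$ denote the kernel of $m(D)$ and $d(x,y)$ the distance between the orbits of $x$ and $y$. We say that $\theta$ satisfies condition (D) if there is an open set $\Omega$, $\Sigma\subset\Omega\subset\RN\setminus\{0\}$, such that for every $\psi\in C_c^\infty(\Omega)$,
\begin{equation}\label{eq:D}\tag{D}
\int_1^\infty\Big(\sup_{t>0,\ y\in\RN}\int_{d(x,y)\geq r}|K_{\psi\,\theta(t\cdot)}(x,y)|\,dw(x)\Big)^2\frac{dr}r<\infty .
\end{equation}

\begin{theorem}\label{teo:all}
For every root system, the conclusions of Theorem \ref{teo:main} hold for all bounded measurable symbols which satisfy \eqref{eq:D}.
\end{theorem}

If $R$ is irreducible, then $\Sigma=\emptyset$ (Lemma \ref{lem:span}) and \eqref{eq:D} is void. So Theorem \ref{teo:main} is a case of Theorem \ref{teo:all}.

Let $\bN=N+\sum_{\alpha\in R}k(\alpha)$. Suppose that $\theta$ satisfies H\"ormander's condition $\sup_{t>0}\|\psi\,\theta(t\cdot)\|_{W_2^s}<\infty$ for all $\psi\in C_c^\infty(\RN\setminus\{0\})$, with some $s>\bN/2$. Then $\bS$ is bounded by \cite[Theorem 1.1]{DHL}. Also, \eqref{eq:D} follows by the Cauchy--Schwarz inequality from the estimate
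\[
\|(1+d(\cdot,y))^sK_m(\cdot,y)\|_2\le C\,w(B(y,1))^{-1/2}\|m\|_{W^s_2}
\]
of \cite[Proposition 4.3]{CLWW}, valid for $m$ supported in a fixed annulus. For such symbols \eqref{eq:tri} alone is therefore necessary and sufficient. In the smooth homogeneous case \eqref{eq:tri} is \eqref{eq:star}, so Theorem \ref{teo:all} contains the characterization of \cite{DH} and answers the question asked there.

Let $\mathbf X=(\RN,|x-y|,dw)$, so that $\BMO$ is the dual of $\HD$. For a bounded system, let $\bS^{\{p\}*}:L^\infty\to\BMO$ be the adjoint of $\bS^{\{p\}}$.

\begin{corollary}\label{cor:FS}
Let $\bS$ be bounded. Assume that $R$ is irreducible or, more generally, that \eqref{eq:D} holds. Then \eqref{eq:tri} is satisfied if and only if every $b\in\BMO$ can be written, modulo constants, as
\[
b=\sum_{p=1}^n\bS^{\{p\}*}g_p,\qquad\sum_{p=1}^n\|g_p\|_\infty\le C\|b\|_{\BMO}.
\]
\end{corollary}

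In contrast with \cite{DH}, the function $b$ need not have compact support. On the other hand, our decomposition is not constructive and comes with no $L^2$ bound. We also do not decide whether \eqref{eq:D} can be omitted for homogeneous symbols when $R$ is not irreducible.

The proof has two independent parts. In the first (Section \ref{sec:local}) we pass, near a frequency $\xi_0$, to the Dunkl transform of the stabilizer of $\xi_0$. An $L^1(dw)$ multiplier becomes a multiplier of a weighted $L^1$ space, and it commutes with the Euclidean translations along $\xi_0$. It is thus bounded for all translates of the weight, and this forces its kernel to decay away from finitely many hyperplanes. As a result the symbol can be frozen at $\xi_0$. In rank one, the reduction of Hankel multipliers to weighted Fourier analysis on the line is classical; see \cite{Ga,GS}. Passing to the stabilizer is familiar in the theory of Cherednik algebras \cite{BE}.

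The second part (Section \ref{sec:flat}) replaces Uchiyama's construction. It shows that if a vector-valued function has $L^1$ norm much smaller than its $H^1$ norm, then at most places and scales it is close to a real multiple of a constant vector. This idea comes from martingale theory; see \cite{J,B,ASW}. The use of Riesz products for necessity goes back to \cite{J}. We do not use the $L^1$ boundedness of general Dunkl translations.

\section{Preliminaries}

General references for this section are \cite{Ro,ADH}. The roots satisfy $|\alpha|^2=2$. The reflections $\sigma_\alpha x=x-\ip\alpha x\alpha$ generate a finite group $G$, and $d(x,y)=\min_{\sigma\in G}|x-\sigma y|$. Put $V(x,r)=w(B(x,r))$. Then
\begin{equation}\label{eq:vol}
V(x,r)\sim r^N\prod_{\alpha\in R}(r+|\ip\alpha x|)^{k(\alpha)} .
\end{equation}
The following consequences will be used without comment. For $r\le r'$ and $L>N$,
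\begin{gather*}
w(x)\lesssim r^{-N}V(x,r)\lesssim r'^{-N}V(x,r'),\qquad V(x,r')\lesssim(r'/r)^{\bN}V(x,r),\\
V(x,r)\lesssim\Big(1+\frac{d(x,y)}r\Big)^{\bN}V(y,r),\qquad\int\Big(1+\frac{d(x,y)}r\Big)^{-L}\frac{dw(y)}{V(y,r)}\lesssim1 .
\end{gather*}

The Dunkl operators
\[
T_hf(x)=\partial_hf(x)+\sum_{\alpha\in R}\frac{k(\alpha)}2\ip\alpha h\frac{f(x)-f(\sigma_\alpha x)}{\ip\alpha x},\qquad h\in\RN,
\]
are skew-symmetric with respect to $dw$. The Dunkl kernel satisfies $T_hE(\cdot,\xi)=\ip h\xi E(\cdot,\xi)$, $E(0,\xi)=1$, and $E(x,\xi)=E(\xi,x)=E(\sigma x,\sigma\xi)$ for $\sigma\in G$. For real $x,\xi$,
\begin{equation}\label{eq:E}
|E(ix,\xi)|\le1,\qquad|\nabla_\xi E(ix,\xi)|\lesssim|x|,\qquad\overline{E(ix,\xi)}=E(-ix,\xi)=E(ix,-\xi).
\end{equation}
The transform $\cF f(\xi)=c_k^{-1}\int f(x)E(-ix,\xi)\,dw(x)$ is unitary on $L^2(dw)$, and $\cF T_hf=i\ip h\xi\cF f$. If $m$ is bounded and compactly supported, then $m(D)$ has the bounded smooth kernel
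\[
K_m(x,y)=c_k^{-2}\int m(\xi)E(ix,\xi)E(-iy,\xi)\,dw(\xi),
\]
and its norm on $L^1(dw)$ equals $\sup_y\int|K_m(x,y)|\,dw(x)$. The dilation $f\mapsto t^{-\bN}f(\cdot/t)$ is an isometry of $L^1(dw)$ and of $\HD$, and it conjugates $m(D)$ to $m(tD)$.

The heat kernel satisfies $h_{t^2}(x,x)\lesssim V(x,t)^{-1}$ by \cite[Section 4]{ADH}. Hence, for each fixed $\varrho$,
\begin{equation}\label{eq:heat}
\int_{|\xi|\le\varrho/t}|E(ix,\xi)|^2\,dw(\xi)\lesssim V(x,t)^{-1}.
\end{equation}
The Poisson semigroup $P_t=e^{-t|D|}$ has a symmetric kernel $p_t(x,y)$ with integral $1$ in each variable, and by \cite[Section 5]{ADH}
\begin{equation}\label{eq:poisson}
p_t(x,y)\gtrsim V(x,t)^{-1}(1+|x-y|/t)^{-\bN-1}.
\end{equation}

\begin{lemma}\label{lem:span}
If $R$ is irreducible, then $\Sigma=\emptyset$.
\end{lemma}

\begin{proof}
Let $\xi\ne0$ and let $X'$ be the span of the roots not orthogonal to $\xi$. Since $R$ spans $\RN$, we have $X'\neq\{0\}$. If $\ip\alpha\xi=0$, then $\sigma_\alpha$ permutes the roots which span $X'$. Otherwise $\alpha\in X'$. In both cases $\sigma_\alpha X'=X'$, so every root lies in $X'$ or in its orthogonal complement. Hence $X'=\RN$.
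\end{proof}

\section{Kernels of smooth multipliers}\label{sec:kernels}

Fix $\xi_0\in\RN$ and let $R_0=\{\alpha\in R:\ip\alpha{\xi_0}=0\}$. Denote by $G_0$, $w_0$, $V_0$, $T^0_h$, $E_0$, $\cF_0$ the objects on $\RN$ associated with $R_0$ and the restriction of $k$. The distance $d$ always refers to $G$. Since $G_0$ fixes $\xi_0$,
\begin{equation}\label{eq:shift}
w_0(\zeta+s\xi_0)=w_0(\zeta),\qquad E_0(ix,\zeta+s\xi_0)=e^{is\ip x{\xi_0}}E_0(ix,\zeta),\qquad s\in\mathbb R.
\end{equation}
Fix a ball $U=B(\xi_0,\varrho)$ whose closure meets no hyperplane $\alpha^\perp$ with $\alpha\in R\setminus R_0$. Then $w/w_0$ is smooth and positive near $\overline U$. For $M\geq1$ put $U_M=B(\xi_0,\varrho/M)$. We call $a\in C_c^\infty(U_M)$ \emph{$M$-adapted} if $|\partial^\beta a|\le C_\beta M^{|\beta|}$ for all $\beta$, with constants independent of $M$. Define
\[
W_a(x,y)=\int a(\xi)E_0(ix,\xi)E(-iy,\xi)\,dw_0(\xi).
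\]
Up to constant factors, $W_a(x,y)$ is the kernel of $\cF_0^{-1}a\cF$. For real $a$, the kernel of $\cF^{-1}a\cF_0$ is $\overline{W_{aw/w_0}(y,x)}$, again up to a constant factor.

\begin{lemma}\label{lem:W}
Let $L\in\mathbb N$ and $\Xi(x,y)=(1+|x-y|/M)(1+d(x,y)/M)^L$. For $M$-adapted $a$, uniformly in $M\ge1$,
\begin{gather}
\int|\Xi(x,y)W_a(x,y)|^2\,dw(y)\lesssim V_0(x,M)^{-1},\label{eq:W2}\\
\Xi(x,y)|W_a(x,y)|\lesssim V_0(x,M)^{-1/2}V(y,1)^{-1/2}.\label{eq:Winf}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:shift} and \eqref{eq:heat} for $R_0$, we have $\int_{U_M}|E_0(ix,\xi)|^2dw_0(\xi)\lesssim V_0(x,M)^{-1}$. Without the factor $\Xi$, the first estimate now follows from Plancherel's theorem for $\cF$. The second follows from the Cauchy--Schwarz inequality and \eqref{eq:heat}.

To insert $\Xi$ we integrate by parts, as in \cite{DH23,CLWW}. Let $e_y(\xi)=E(-iy,\xi)$ and $|h|=1$. Then $i\ip hxW_a(x,y)=-\int E_0(ix,\xi)T_h^0(ae_y)(\xi)\,dw_0(\xi)$, and
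\begin{align*}
T^0_h(ae_y)={}&-i\ip hy\,ae_y+(\partial_ha)e_y+\sum_{\alpha\in R_0}\frac{k(\alpha)}2\ip\alpha h\frac{a-a\circ\sigma_\alpha}{\ip\alpha\xi}\,e_{\sigma_\alpha y}\\
&-\sum_{\alpha\in R\setminus R_0}\frac{k(\alpha)}2\ip\alpha h\frac a{\ip\alpha\xi}\,(e_y-e_{\sigma_\alpha y}).
\end{align*}
The ball $U_M$ is $G_0$-invariant, so every coefficient after the first is $M$ times an $M$-adapted function. Therefore $M^{-1}|x-y|\,|W_a(x,y)|$ is bounded by a finite sum of terms $|W_{a'}(x,\sigma y)|$, with $a'$ being $M$-adapted and $\sigma\in G$. Since $|x-\sigma y|\geq d(x,y)$, iteration bounds $\Xi|W_a|$ by a finite sum of the same kind. It remains to recall that $dw$ and $V(\cdot,1)$ are $G$-invariant.
\end{proof}

Taking $\xi_0=0$, $M=1$ and dilating, we recover the following estimate of \cite{DH23}. For $\phi\in C_c^\infty(\RN)$ and every $L$,
\begin{equation}\label{eq:smooth}
|K_{\phi(t\cdot)}(x,y)|\lesssim V(x,t)^{-1}\Big(1+\frac{|x-y|}t\Big)^{-1}\Big(1+\frac{d(x,y)}t\Big)^{-L}.
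\end{equation}
In particular, the operators $\phi(tD)$ are uniformly bounded on $L^1(dw)$.

\section{Hardy and tent spaces -- basic properties}

\subsection{Hardy spaces}
Let $\mathbf R_l$ be the Riesz transforms, with symbols $-i\xi_l/|\xi|$, and let $\mathcal M_Pf(x)=\sup_{|x-y|<t}|P_tf(y)|$. By \cite[Section 2]{ADH}, the $\mathbf R_l$ are bounded on $\HD$, and for $f\in L^1(dw)$,
\begin{equation}\label{eq:riesz}
\|f\|_{\HD}\sim\|\mathcal M_Pf\|_1\sim\|f\|_1+\sum_{l=1}^N\|\mathbf R_lf\|_1 .
\end{equation}
The space $\HD$ coincides with the atomic Hardy space of $\mathbf X$ by \cite{DH20}, so its dual is $\BMO$ by \cite{CW}. We shall also use the bound
\begin{equation}\label{eq:tang}
\|f^*\|_1\lesssim\|f\|_{\HD},\qquad\text{where}\quad f^*(z)=\sup_{y,\,t}\Big(1+\frac{d(z,y)}t\Big)^{-\bN-1}|P_tf(y)| .
\end{equation}
To see it, let $q=\bN/(\bN+1)$. Then $|P_tf(y)|^q$ is at most the mean of $(\mathcal M_Pf)^q$ over $B(y,t)$. Hence $f^*(z)^q\lesssim\sum_{\sigma\in G}M_{\rm HL}((\mathcal M_Pf)^q)(\sigma z)$, and the Hardy--Littlewood maximal operator $M_{\rm HL}$ is bounded on $L^{1/q}(dw)$.

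Suppose that $\bS$ is bounded. It commutes with the $\mathbf R_l$, so \eqref{eq:riesz} gives
\begin{equation}\label{eq:SH1}
\|\bS f\|_{\HD}\lesssim\|f\|_{\HD}.
\end{equation}
For $\psi\in C_c^\infty(\RN\setminus\{0\})$ put
\[
\mathfrak M_\psi=\{\psi\}\cup\{\psi\,\theta_p(t\cdot):t>0,\ 1\le p\le n\}.
\]
By \eqref{eq:smooth} and \eqref{eq:riesz}, the operators $\psi(D/t)$ map $L^1(dw)$ into $\HD$ uniformly in $t$. Composing with $\bS$ and dilating, we obtain
\begin{equation}\label{eq:pieces}
\sup_{m\in\mathfrak M_\psi}\ \sup_y\int|K_m(x,y)|\,dw(x)<\infty .
\end{equation}

\subsection{Tent spaces}
For a function $g$ and a sequence $u=(u_j)_{j\in\mathbb Z}$ of functions, put
\[
\cA_tg(z)=\Big(\frac1{V(z,t)}\int_{B(z,t)}|g|^2dw\Big)^{1/2},\qquad\|u\|_{[M]}=\Big\|\Big(\sum_j(\cA_{2^jM}u_j)^2\Big)^{1/2}\Big\|_1 .
\]
By doubling, $\|\cA_tg\|_2\lesssim\|g\|_2$. Also, the integral of $|g|$ over a set is at most a constant times the integral of $\cA_tg$ over its $t$-neighborhood. From \eqref{eq:smooth} we get
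\begin{equation}\label{eq:single}
\|\cA_{tM}\phi(tD)f\|_1\le C_{\phi,M}\|f\|_1,\qquad\phi\in C_c^\infty(\RN).
\end{equation}

An \emph{$M$-atom} associated with a ball $B=B(x_0,r)$ is a sequence $(A_j)$ of functions supported in $B$ such that $A_j=0$ if $2^jM>r$ and $\sum_j\|A_j\|_2^2\le w(B)^{-1}$. Every sequence with $\|u\|_{[M]}<\infty$ can be written as
\begin{equation}\label{eq:atoms}
u=\sum_lc_lA^l,\qquad\sum_l|c_l|\le C\|u\|_{[M]},
\end{equation}
where the $A^l$ are $M$-atoms, $C$ is independent of $M$, and each coordinate converges in $L^1(dw)$. This is the atomic decomposition of the tent space $T^1$ over a space of homogeneous type \cite{Ru}. One applies it to the function equal to $u_j(y)$ for $2^{j-1}M<t\le2^jM$, and averages the resulting atoms over these intervals of $t$.

\begin{lemma}\label{lem:synth}
If $\psi\in C_c^\infty(\RN\setminus\{0\})$ and only finitely many $u_j$ are non-zero, then
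\[
\Big\|\sum_j\psi(2^jD)u_j\Big\|_{\HD}\le C_\psi\|u\|_{[M]}.
\]
\end{lemma}

\begin{proof}
The operator $\mathbf R_l\psi(2^jD)$ has the same form as $\psi(2^jD)$. So by \eqref{eq:riesz} and \eqref{eq:atoms} it suffices to bound the $L^1(dw)$ norm when $u$ is an $M$-atom $(A_j)$. On $\{d(x,x_0)\le2r\}$ use the Cauchy--Schwarz inequality and $\|\sum_j\psi(2^jD)A_j\|_2^2\lesssim\sum_j\|A_j\|_2^2$. On the complement, \eqref{eq:smooth} gives the bound $C\sum_{2^j\le r}2^jr^{-1}\|A_j\|_1\lesssim1$.
\end{proof}

\section{Localization of bounded multipliers}\label{sec:local}

In this section $\bS$ is bounded and \eqref{eq:D} holds. Fix $\psi\in C_c^\infty(\RN\setminus\{0\})$ and $\xi_0\neq0$, and keep the notation of Section \ref{sec:kernels}. Take $U$ so small that $0\notin\overline U$, and that $\overline U\subset\Omega$ if $\xi_0\in\Sigma$. Fix a real $\chi\in C_c^\infty(U)$ equal to $1$ on $U_2$. The function
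\[
\chi_M(\xi)=\chi(\xi_0+M(\xi-\xi_0))
\]
is $M$-adapted and equals $1$ on $U_{2M}$. Constants may depend on $\theta,\psi,\xi_0,\chi$, but not on $M$ or on $m\in\mathfrak M_\psi$.

\subsection{Passing to the stabilizer}
Let $e=\xi_0/|\xi_0|$ and $R_1=\{\alpha\in R:\ip\alpha e>0\}$. For $\alpha\in R_1$ put $\lambda_\alpha(x)=\ip\alpha x/\ip\alpha e$. These linear forms are distinct, and $\lambda_\alpha(x+se)=\lambda_\alpha(x)+s$. By \eqref{eq:vol},
\begin{equation}\label{eq:omega}
\omega_M(x):=\prod_{\alpha\in R_1}|iM-\lambda_\alpha(x)|^{k(\alpha)}\sim\Big(\frac{V(x,M)}{V_0(x,M)}\Big)^{1/2}.
\end{equation}
For $m\in\mathfrak M_\psi$, the operator $\cF_0^{-1}\chi^2m\cF_0$ has, up to a constant factor, the kernel
\[
K(x,y)=\int\chi(\xi)^2m(\xi)E_0(ix,\xi)E_0(-iy,\xi)\,dw_0(\xi).
\]

\begin{theorem}\label{teo:K}
There are a finite, possibly empty, union $Z$ of hyperplanes and a non-increasing function $\tau(r)\geq r^{-1/4}$ with $\int_1^\infty\tau(r)^2\,dr/r<\infty$, such that the following statements hold for $m\in\mathfrak M_\psi$ and $1\le M\le r$.
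\begin{enumerate}[\rm(a)]
\item For all $y$, $\displaystyle\int|K(x,y)|\,\omega_M(x)\,dw_0(x)\lesssim\omega_M(y)$.
\item If $\dist(y,Z)\geq\sqrt r$, then $\displaystyle\int_{d(x,y)>3r}|K(x,y)|\,\omega_M(x)\,dw_0(x)\le\tau(r)\,\omega_M(y)$.
\item After modifications on null sets, the functions $\chi^2m$, $m\in\mathfrak M_\psi$, are uniformly equicontinuous.
\end{enumerate}
\end{theorem}

The proof uses the following lemma, which is proved in the appendix.

\begin{lemma}\label{lem:pot}
Given $k_1,\dots,k_q>0$, there are $C>0$ and $\eta\in(0,1]$ with the following property. Let $\rho\geq1$, $a,b\in\mathbb R^q$ and $z\in\mathbb C$. Assume that $|b_p-b_l|\geq4\rho$ for $p\neq l$, and that $|z-b_p|\geq\rho$ for all $p$. Put $\Phi(\zeta)=\prod_p|\zeta-a_p|^{k_p}|\zeta-b_p|^{-k_p}$. Then either there is a permutation $\pi$ with $k_{\pi(p)}=k_p$ and $|a_{\pi(p)}-b_p|\le\rho$ for all $p$, or
\[
\Phi(z)\le C\rho^{-\eta}\max_p\Phi(b_p+i).
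\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{teo:K}]
{\bf Step 1: proof of (a).} Put $\tilde\chi=\chi w/w_0$. The identity $\cF_0^{-1}\chi^2m\cF_0=(\cF_0^{-1}\chi\cF)\,m(D)\,(\cF^{-1}\chi\cF_0)$ reads
\begin{equation}\label{eq:comp}
K(x,y)=c\iint W_\chi(x,x')K_m(x',y')\overline{W_{\tilde\chi}(y,y')}\,dw(y')\,dw(x').
\end{equation}
By \eqref{eq:Winf} and \eqref{eq:omega}, for $r\geq0$,
\begin{equation}\label{eq:Wtails}
\begin{split}
\int_{d(x,x')\geq r}|W_\chi(x,x')|\,\omega_1(x)\,dw_0(x)&\lesssim(1+r)^{-1},\\
\int_{d(y,y')\geq r}|W_{\tilde\chi}(y,y')|\,dw(y')&\lesssim(1+r)^{-1}\omega_1(y).
\end{split}
\end{equation}
Together with \eqref{eq:pieces}, this proves (a) for $M=1$. By \eqref{eq:shift}, both $K(x,y)$ and $dw_0$ are invariant under simultaneous translations along $e$. Hence
\begin{equation}\label{eq:trans}
\int|K(x,y)|\,\omega_1(x-se)\,dw_0(x)\lesssim\omega_1(y-se)\qquad\text{for all }s\in\mathbb R.
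\end{equation}
Next,
\begin{equation}\label{eq:avg}
\frac1{2M}\int_{-M}^M\omega_1(x-se)\,ds\sim\omega_M(x).
\end{equation}
The upper bound is clear. For the lower bound, note that on a subset of $[-M,M]$ of measure at least $M$, all the numbers $|s-\lambda_\alpha(x)|$ are at least $cM$, and hence are comparable to $M+|\lambda_\alpha(x)|$. Averaging \eqref{eq:trans} now proves (a). Dividing by $\omega_M(y)$ and letting $M\to\infty$, we also get
\begin{equation}\label{eq:unw}
\sup_y\int|K(x,y)|\,dw_0(x)\lesssim1 .
\end{equation}

{\bf Step 2: proof of (b) for $\xi_0\in\Sigma$.} We take $Z=\emptyset$. Multiplying $\psi$ by a cutoff equal to $1$ on $U$ does not change $K$, so we may assume that $\psi\in C_c^\infty(\Omega)$. If $d(x,y)>r$, then one of $d(x,x')$, $d(x',y')$, $d(y',y)$ exceeds $r/3$. Thus \eqref{eq:comp}, \eqref{eq:Wtails}, \eqref{eq:pieces}, \eqref{eq:smooth} and \eqref{eq:D} give
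\[
\int_{d(x,y)>r}|K(x,y)|\,\omega_1(x)\,dw_0(x)\le\tau_0(r)\,\omega_1(y),
\]
where $\tau_0$ is non-increasing and $\int_1^\infty\tau_0^2\,dr/r<\infty$. If $|s|\le M\le r$ and $d(x,y)>3r$, then $d(x-se,y-se)>r$. Translating along $e$ and using \eqref{eq:avg}, we obtain (b).

{\bf Step 3: the set $Z$ for $\xi_0\notin\Sigma$.} In this case the map $\lambda=(\lambda_\alpha)_{\alpha\in R_1}$ is injective. Fix a linear left inverse $\lambda^+$. For a permutation $\pi$ of $R_1$, put $L_\pi x=\lambda^+\big((\lambda_{\pi(\alpha)}(x))_\alpha\big)$. Let $\Gamma$ be the set of the inverses of those $L_\pi$ which are invertible; it contains the identity. Choose $Z$ to contain the following proper subspaces:
\begin{itemize}
\item $\ker(\lambda_\alpha-\lambda_\beta)$, for distinct $\alpha,\beta\in R_1$;
\item the ranges of the non-invertible maps $L_\pi$;
\item $\gamma^{-1}(\alpha^\perp)$, for $\gamma\in\Gamma$ and $\alpha\in R$;
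\item $\ker(\gamma-\gamma')$, for distinct $\gamma,\gamma'\in\Gamma$.
\end{itemize}
Put $\rho=r^{1/4}$. By (a), we may assume that $\rho$ is large.

Suppose that $\dist(y,Z)\geq\rho^2/2$. Then the numbers $\lambda_\alpha(y)$ are $4\rho$-separated and have modulus at least $\rho$. Let $X(y)$ be the set of all $x$ such that, for some permutation $\pi$ preserving $k$, we have $|\lambda_{\pi(\alpha)}(x)-\lambda_\alpha(y)|\le\rho$ for all $\alpha\in R_1$. For such $x$ we have $\omega_M(x)\lesssim\omega_M(y)$ and $|y-L_\pi x|\lesssim\rho$. The second inequality and the choice of $Z$ force $L_\pi$ to be invertible. Hence, for a constant $C_1$,
\begin{equation}\label{eq:X}
X(y)\subset\bigcup_{\gamma\in\Gamma}B(\gamma y,C_1\rho).
\end{equation}
For $x\notin X(y)$, apply Lemma \ref{lem:pot} with $a=\lambda(x)$, $b=\lambda(y)$ and $z=iM$. It gives
\[
\frac{\omega_M(x)}{\omega_M(y)}\lesssim\rho^{-\eta}\sum_{\beta\in R_1}\frac{\omega_1(x-\lambda_\beta(y)e)}{\omega_1(y-\lambda_\beta(y)e)}.
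\]
Therefore, by \eqref{eq:trans},
\begin{equation}\label{eq:offX}
\int_{\RN\setminus X(y)}|K(x,y)|\,\frac{\omega_M(x)}{\omega_M(y)}\,dw_0(x)\lesssim\rho^{-\eta}.
\end{equation}
This holds for every $M\geq1$. Letting $M\to\infty$, we see that it also holds with the quotient of the weights replaced by $1$.

{\bf Step 4: proof of (b) for $\xi_0\notin\Sigma$.} Let $\dist(y,Z)\geq\rho^2$. The ball $B(y,C_1\rho)$ does not meet $\{x:d(x,y)>3r\}$. In view of Step 3, it is enough to prove that
\begin{equation}\label{eq:gamma}
\int_B|K(x,y)|\,dw_0(x)\lesssim\rho^{-\eta},\qquad B=B(\gamma y,C_1\rho),\quad\gamma\in\Gamma\setminus\{{\rm Id}\}.
\end{equation}
Choose $h$ with $|h|\lesssim\rho$ and $|\gamma h-h|\geq3C_1\rho$. Then $B+h$ is disjoint from $B(\gamma(y+h),C_1\rho)$. It is also disjoint from $B(\gamma'(y+h),C_1\rho)$ for $\gamma'\neq\gamma$, since $|\gamma y-\gamma'y|\gtrsim\rho^2$. So \eqref{eq:X} and \eqref{eq:offX}, applied at the point $y+h$, give
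\[
\int_{B+h}|K(x,y+h)|\,dw_0(x)\lesssim\rho^{-\eta}.
\]
For $x\in B$ and $0\le s\le1$, the points $x+sh$ and $y+sh$ are at distance $\gtrsim\rho^2$ from all the hyperplanes $\alpha^\perp$. In particular $w_0(x+sh)\sim w_0(x)$. The definition of $K$ shows that $T^0_{h,x}K+T^0_{h,y}K=0$. Consequently
\[
\Big|\frac d{ds}K(x+sh,y+sh)\Big|\lesssim\rho^{-1}\sum_{\sigma,\sigma'\in G_0}|K(\sigma(x+sh),\sigma'(y+sh))| .
\]
Integrating over $s\in[0,1]$ and $x\in B$ and using \eqref{eq:unw}, we obtain \eqref{eq:gamma}. Thus (b) holds with $\tau(r)=Cr^{-\eta/4}$.

{\bf Step 5: proof of (c).} Up to a constant factor, $\chi^2m$ is the $\cF_0$-transform of $K(\cdot,0)$. These functions are bounded in $L^1(dw_0)$, and their integrals over $\{|x|>r\}$ tend to zero uniformly as $r\to\infty$. For $\xi_0\in\Sigma$ this follows from (b), because $Z=\emptyset$ and $\omega_1\geq1$. For $\xi_0\notin\Sigma$ it follows from (a), because $\omega_1(x)\to\infty$ as $|x|\to\infty$. Now (c) follows from \eqref{eq:E} for $E_0$.
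\end{proof}

Take $\psi=1$ near the unit sphere and cover the sphere by finitely many balls $U_2$. Part (c) shows that $\theta$ has a representative continuous on $\RN\setminus\{0\}$, which we use from now on, and that
\begin{equation}\label{eq:mod}
\varpi(\delta):=\sup\{|\theta(\xi)-\theta(\xi')|:\ \xi\ne0,\ |\xi-\xi'|\le\delta|\xi|\}\longrightarrow0\quad\text{as }\delta\to0 .
\end{equation}

\subsection{An off-diagonal estimate}

\begin{lemma}\label{lem:off}
Let $a$ be real, $M$-adapted and supported in $U_{2M}$, and let $m\in\mathfrak M_\psi$. If $r\geq tM$, $\Lambda\geq12$, and $g\in L^2(dw)$ is supported in $B=B(x_0,r)$, then
\[
\int_{d(z,x_0)>\Lambda r}\cA_{tM}\big((am)(tD)g\big)(z)\,dw(z)\lesssim\Big(\tau(r/t)+\frac{tM}{\Lambda r}\Big)w(B)^{1/2}\|g\|_2 .
\]
\end{lemma}

\begin{proof}
By dilation we may take $t=1$. Put $h=\cF_0^{-1}a\cF g$ and $H=\cF_0^{-1}\chi^2m\cF_0h$. Then $(am)(D)g=\cF^{-1}\chi_M\cF_0H$. By Minkowski's inequality, \eqref{eq:W2} and \eqref{eq:omega}, for any $L$,
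\[
\cA_M\big((am)(D)g\big)(z)\lesssim\frac1{V(z,M)}\int\Big(1+\frac{d(x,z)}M\Big)^{-L}|H(x)|\,\omega_M(x)\,dw_0(x).
\]
Hence the integral $I$ to be estimated satisfies
\[
I\lesssim\int\Big(\frac M{\Lambda r}+\mathbf 1_{\{d(x,x_0)>\Lambda r/2\}}\Big)|H(x)|\,\omega_M(x)\,dw_0(x).
\]
Let $Y_1=\{y:d(y,x_0)>\Lambda r/4\}$ and $Y_2=\{y:\dist(y,Z)<\sqrt r\}$. If $y\notin Y_1$ and $d(x,x_0)>\Lambda r/2$, then $d(x,y)>3r$. So Theorem \ref{teo:K} yields
\begin{equation}\label{eq:I}
I\lesssim\Big(\frac M{\Lambda r}+\tau(r)\Big)\int|h|\,\omega_M\,dw_0+\int_{Y_1\cup Y_2}|h|\,\omega_M\,dw_0 .
\end{equation}

Put $\delta(y)=1+(d(y,x_0)-r)_+/M$. For $y'\in B$ we have
\[
\tfrac12\big(1+d(y,x_0)/r\big)\le\delta(y)\le1+d(y,y')/M .
\]
By \eqref{eq:W2} and the Cauchy--Schwarz inequality, for any $L$,
\[
V_0(y,M)|h(y)|^2\lesssim\int\Big(1+\frac{d(y,y')}M\Big)^{-L}|g(y')|^2\,dw(y').
\]
Moreover, since $w_0(y)\lesssim M^{-N}V_0(y,M)$,
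\[
\frac{\omega_M(y)^2w_0(y)^2}{V_0(y,M)}\lesssim M^{-2N}V(y,M)\lesssim M^{-N}r^{-N}w(B)\,\delta(y)^{\bN}.
\]
Multiplying these estimates and integrating with respect to Lebesgue measure, we get
\[
\int(|h|\,\omega_Mw_0)^2\delta^{N+2}\,dy\lesssim r^{-N}w(B)\|g\|_2^2 .
\]
Therefore, for every measurable set $Y$,
\[
\int_Y|h|\,\omega_M\,dw_0\lesssim w(B)^{1/2}\|g\|_2\Big(r^{-N}\int_Y\delta(y)^{-N-2}\,dy\Big)^{1/2}.
\]
The last factor is $O(1)$ for $Y=\RN$ and $O(r^{-1/4})$ for $Y=Y_2$. On $Y_1$ we have $\delta(y)\gtrsim d(y,x_0)/M$, so for $Y=Y_1$ it is $O(M/(\Lambda r))$. Substituting in \eqref{eq:I} finishes the proof.
\end{proof}

\subsection{Freezing the symbol}

\begin{proposition}\label{prop:freeze}
Let $\mu_j(\xi)=\big(\theta(\xi)-\theta(2^{-j}\xi_0)\big)\chi_{2M}(2^j\xi)$. Then
\[
\|(\mu_j(D)u_j)_j\|_{[M]}\le\varepsilon(M)\|u\|_{[M]},\qquad\text{where}\quad\lim_{M\to\infty}\varepsilon(M)=0 .
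\]
\end{proposition}

\begin{proof}
Take $\psi=1$ on $U$. Each component of $\mu_j(2^{-j}\cdot)$ is $\chi_{2M}$ times a linear combination, with bounded coefficients, of two elements of $\mathfrak M_\psi$. In particular $\mu_j(D)$ is bounded on $L^1(dw)$. By \eqref{eq:atoms} it suffices to treat an $M$-atom $(A_j)$, associated with $B(x_0,r)$.

Let $\Lambda\geq12$. We have $\|\mu_j\|_\infty\le\varpi(C/M)$. By the Cauchy--Schwarz inequality and Plancherel's theorem, the region $\{d(z,x_0)\le\Lambda r\}$ contributes at most $C\Lambda^{\bN/2}\varpi(C/M)$ to the norm. By Lemma \ref{lem:off} with $t=2^j$, its complement contributes at most
\[
C\sum_{2^jM\le r}\Big(\tau(2^{-j}r)+\frac{2^jM}{\Lambda r}\Big)w(B)^{1/2}\|A_j\|_2\lesssim\Big(\sum_{l\geq0}\tau(2^lM)^2\Big)^{1/2}+\frac1\Lambda .
\]
Let first $M\to\infty$ and then $\Lambda\to\infty$.
\end{proof}

\section{Main lemma on vector-valued \texorpdfstring{$H^1$}{H1} functions}\label{sec:flat}

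The next lemma holds for every root system and does not involve $\theta$.

\begin{lemma}\label{lem:flat}
Let $\phi\in C_c^\infty(\RN\setminus\{0\})$ be real and let $M\geq1$. For $F\in\HD$ with values in $\mathbb C^n$, put
\[
F_j^\pm=\phi(\pm2^jD)F,\qquad\beta_j(x)=\min_{\zeta\in\mathbb C,\ |\zeta|=1}|F_j^+(x)-\zeta F_j^-(x)| .
\]
Then for every $\varepsilon>0$ there is a constant $C_\varepsilon$, independent of $F$, such that
\[
\|(\beta_j)_j\|_{[M]}\le\varepsilon\|F\|_{\HD}+C_\varepsilon\|F\|_1 .
\]
\end{lemma}

\begin{proof}
Write $t=2^j$, $u_t=P_tF$, and $\mathcal D_j=P_t|u_t|-|u_{2t}|\geq0$. Since $\int\mathcal D_j\,dw=\|u_t\|_1-\|u_{2t}\|_1$, summation over $j$ gives
\begin{equation}\label{eq:tele}
\sum_j\int\mathcal D_j\,dw\le\|F\|_1 .
\end{equation}
Let $\kappa_t(x,y)$ be the kernel of $\phi(tD)e^{t|D|}$. It satisfies \eqref{eq:smooth}. By \eqref{eq:E}, the kernel of $\phi(-tD)e^{t|D|}$ is $\overline{\kappa_t(x,y)}$.

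Fix $z\in\RN$ and $x\in B(z,tM)$. Choose a unit vector $\nu\in\mathbb C^n$ with $u_{2t}(x)=|u_{2t}(x)|\nu$, and write
\[
u_t(y)=v(y)\nu+u^\perp(y),\qquad v(y)=\operatorname{Re}\ip{u_t(y)}\nu\in\mathbb R .
\]
Then
\begin{equation}\label{eq:perp}
|u^\perp|^2=|u_t|^2-v^2\le2|u_t|(|u_t|-v),\qquad\int p_t(x,y)\big(|u_t(y)|-v(y)\big)\,dw(y)=\mathcal D_j(x).
\end{equation}
Because $v$ is real, the term $v\nu$ contributes $c\nu$ to $F_j^+(x)$ and $\bar c\nu$ to $F_j^-(x)$, with the same $c\in\mathbb C$. Hence
\[
\beta_j(x)\le2\int|\kappa_t(x,y)|\,|u^\perp(y)|\,dw(y).
\]
We also have $|u^\perp(y)|\le|u_t(y)|\lesssim(1+d(x,y)/t)^{\bN+1}F^*(z)$, with $F^*$ as in \eqref{eq:tang}. Take $\Lambda\geq4M$ and split the integral into two parts.

Part 1: $|x-y|\le\Lambda(t+d(x,y))$. Here \eqref{eq:poisson} gives
\[
p_t(x,y)\geq c_\Lambda V(x,t)^{-1}(1+d(x,y)/t)^{-\bN-1}.
\]
By \eqref{eq:smooth}, the integral of $|\kappa_t|^2|u_t|/p_t$ over this region is at most $C_\Lambda F^*(z)$. By \eqref{eq:perp} and the Cauchy--Schwarz inequality, this part is at most $C_\Lambda(F^*(z)\mathcal D_j(x))^{1/2}$.

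Part 2: $|x-y|>\Lambda(t+d(x,y))$. Choose $\sigma\in G$ with $|\sigma x-y|=d(x,y)$. Then $|z-\sigma z|$ differs from $|x-y|$ by at most $2tM+d(x,y)\le|x-y|/2$. Thus $\Lambda t/2\le|z-\sigma z|\le2|x-y|$. Using the factor with the Euclidean distance in \eqref{eq:smooth}, we bound this part by
\[
CF^*(z)\sum_{\sigma\in G:\ |z-\sigma z|\geq\Lambda t/2}\frac t{|z-\sigma z|},
\]
with $C$ independent of $\Lambda$. The sum of these quantities over $t=2^j$, $j\in\mathbb Z$, is at most $C\Lambda^{-1}F^*(z)$.

Combining the two parts, we get
\[
\Big(\sum_j\cA_{2^jM}\beta_j(z)^2\Big)^{1/2}\le C_\Lambda\Big(F^*(z)\sum_j\frac1{V(z,2^jM)}\int_{B(z,2^jM)}\mathcal D_j\,dw\Big)^{1/2}+\frac C\Lambda F^*(z).
\]
Integrate in $z$ and use the Cauchy--Schwarz inequality, doubling, \eqref{eq:tele} and \eqref{eq:tang}. The result is
\[
\|(\beta_j)_j\|_{[M]}\le C_\Lambda\|F\|_{\HD}^{1/2}\|F\|_1^{1/2}+C\Lambda^{-1}\|F\|_{\HD}.
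\]
The lemma follows on taking $\Lambda$ large.
\end{proof}

\section{Proof of the characterization of \texorpdfstring{$\HD$}{H1}}

We prove Theorem \ref{teo:all}, and with it Theorem \ref{teo:main}. A system which characterizes $\HD$ is bounded by definition. So in Sections \ref{sec:suff} and \ref{sec:nec} we assume that $\bS$ is bounded and that \eqref{eq:D} holds. The continuity of $\theta$ was established with \eqref{eq:mod}.

\subsection{Sufficiency of \texorpdfstring{\eqref{eq:tri}}{the rank condition}}\label{sec:suff}
Assume \eqref{eq:tri}. By continuity, $\inf_{\xi\ne0}|\theta(\xi)|>0$. In Steps 1 and 2, let $f\in L^1(dw)$ have Dunkl transform compactly supported in $\RN\setminus\{0\}$. Then $f\in\HD\cap L^2(dw)$. Put $F=\bS f$.

{\bf Step 1: the estimate near one frequency.} Fix $\xi_0\neq0$. For $M\geq1$, let $\phi=\chi_{4M}$ and $f_j^\pm=\phi(\pm2^jD)f$, and let $F_j^\pm$ and $\beta_j$ be as in Lemma \ref{lem:flat}. Only finitely many $f_j^\pm$ are non-zero, so $\|f^\pm\|_{[M]}<\infty$ by \eqref{eq:single}. We have $\chi_{2M}=1$ on the support of $\phi$. Proposition \ref{prop:freeze}, applied at $\xi_0$ and, with reflected cutoffs, at $-\xi_0$, gives
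\[
F_j^\pm=\theta(\pm2^{-j}\xi_0)f_j^\pm+\mathcal E_j^\pm,\qquad\|\mathcal E^\pm\|_{[M]}\le\varepsilon(M)\|f^\pm\|_{[M]},\qquad\varepsilon(M)\to0 .
\]
By \eqref{eq:tri}, there is $J$ such that $\mathfrak s(2^{-j}\xi_0)$ is bounded below for $|j|>J$. For $|j|\le J$ we use the lower bound for $|\theta|$. Thus, pointwise,
\[
|f_j^+|+|f_j^-|\le C_0\Big(\beta_j+|\mathcal E_j^+|+|\mathcal E_j^-|+\mathbf 1_{\{|j|\le J\}}(|F_j^+|+|F_j^-|)\Big),
\]
where $C_0$ and $J$ depend only on $\theta$ and $\xi_0$. Fix $M=M(\xi_0)$ so that $C_0\varepsilon(M)\le1/4$, take the norms $\|\cdot\|_{[M]}$, and absorb the terms $\mathcal E^\pm$. By Lemma \ref{lem:flat}, \eqref{eq:single} and \eqref{eq:SH1}, for every $\varepsilon>0$,
\begin{equation}\label{eq:onefreq}
\|f^+\|_{[M]}\le\varepsilon\|f\|_{\HD}+C_\varepsilon\|\bS f\|_1 .
\end{equation}

{\bf Step 2: summation.} The function $\phi$ of Step 1 equals $1$ on an open ball centered at $\xi_0$. Cover $\{1\le|\xi|\le2\}$ by finitely many such balls, with corresponding data $\phi_l$, $M_l$. Choose smooth functions $\psi_l$, compactly supported in these balls, with $\sum_l\sum_j\psi_l(2^j\xi)=1$ for $\xi\neq0$. Then
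\[
f=\sum_l\sum_j\psi_l(2^jD)\phi_l(2^jD)f .
\]
Lemma \ref{lem:synth} and \eqref{eq:onefreq} give $\|f\|_{\HD}\le C\varepsilon\|f\|_{\HD}+C_\varepsilon'\|\bS f\|_1$, with $C$ independent of $\varepsilon$. Taking $\varepsilon$ small, we conclude that
\begin{equation}\label{eq:lower}
\|f\|_{\HD}\le C\|\bS f\|_1 .
\end{equation}

{\bf Step 3: general $f$.} Let $f\in L^1(dw)$ and $\bS f\in L^1(dw)$. Take $\varphi\in C_c^\infty(\RN)$ equal to $1$ near the origin, and put $f_l=(\varphi(D/l)-\varphi(lD))f$. Step 2 applies to $f_l$, and $\|\bS f_l\|_1\lesssim\|\bS f\|_1$ by \eqref{eq:smooth}. Since $\cF f$ is bounded, dominated convergence shows that $e^{t\Delta_k}f_l(x)\to e^{t\Delta_k}f(x)$ for all $x$ and $t$. By Fatou's lemma, $f\in\HD$ and \eqref{eq:lower} holds. Hence $\bS$ characterizes $\HD$.

\subsection{Necessity of \texorpdfstring{\eqref{eq:tri}}{the rank condition}}\label{sec:nec}
We assume only that \eqref{eq:lower} holds for $f\in\HD$. By dilation,
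\begin{equation}\label{eq:lowert}
\|f\|_{\HD}\le C\|\theta(tD)f\|_1\qquad\text{for all }f\in\HD,\ t>0 .
\end{equation}
Fix a ball $B=B(x_0,1)$ whose closure meets no hyperplane $\alpha^\perp$, and a non-negative $g\in C_c^\infty(B)$ with $\int g\,dw=1$. Fix $\psi\in C_c^\infty(\RN\setminus\{0\})$ equal to $1$ near the unit sphere. Put
\[
g_\xi(x)=e^{i\ip\xi x}g(x),\qquad f_\xi=\psi(D/|\xi|)g_\xi\in\HD .
\]

\begin{lemma}\label{lem:packet}
As $|\xi|\to\infty$, we have $\|f_\xi-g_\xi\|_1\to0$ and $\sup_{t>0}\|\theta(tD)f_\xi-\theta(t\xi)g_\xi\|_1\to0$.
\end{lemma}

\begin{proof}
The first statement is the second one for the symbol $1$, so we prove the second. Since $g$ is supported away from the reflecting hyperplanes, $\|T_hg_\xi-i\ip h\xi g_\xi\|_2\le C$ for $|h|=1$. Thus $\int|\zeta-\xi|^2|\cF g_\xi(\zeta)|^2\,dw(\zeta)\le C$. Splitting the frequencies at $|\zeta-\xi|=|\xi|^{1/2}$, we get for large $|\xi|$
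\[
\|\theta(tD)f_\xi-\theta(t\xi)g_\xi\|_2\lesssim\varpi(|\xi|^{-1/2})+|\xi|^{-1/2}.
\]
This controls the $L^1(dw)$ norm on $\{d(x,x_0)\le13\}$. Outside this set $g_\xi$ vanishes. The components of $\theta(tD)f_\xi$ have the form $m(D/|\xi|)g_\xi$ with $m\in\mathfrak M_\psi$. Decompose $m$ by a fixed finite partition of unity on the support of $\psi$, subordinate to balls $U_2$ as in Section \ref{sec:local}. Lemma \ref{lem:off}, with $M=r=1$, $\Lambda=12$ and scale $1/|\xi|$, bounds the $L^1(dw)$ norm of each piece on $\{d(x,x_0)>13\}$ by $C(\tau(|\xi|)+|\xi|^{-1})$. This tends to zero.
\end{proof}

Apply \eqref{eq:lowert} to $f_\xi$. For $|\xi|$ large we obtain $1\lesssim|\theta(t\xi)|$ for all $t>0$. Hence $\inf_{\xi\ne0}|\theta(\xi)|>0$.

Suppose now that $\mathfrak s(\zeta_l)\to0$ for a sequence $\zeta_l$ tending to $0$ or to $\infty$. After passing to a subsequence, $\theta(\pm\zeta_l)\to\theta_\pm$, where $\theta_\pm\neq0$ and $\theta_+=c\,\theta_-$ for some $c\in\mathbb C$. Fix $q\in\mathbb N$. For each $l$, choose $q$ sufficiently separated terms of the sequence with indices at least $l$, and rescale them by a common factor. This gives $t>0$ and $\xi_1,\dots,\xi_q$, all depending on $l$, such that
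\[
|\xi_1|\geq l,\qquad|\xi_{p+1}|\geq l|\xi_p|,\qquad\lim_{l\to\infty}\theta(\pm t\xi_p)=\theta_\pm .
\]
Consider the Riesz product
\[
\Pi(x)=\prod_{p=1}^q(1+\cos\ip{\xi_p}x)=\sum_{\epsilon\in\{-1,0,1\}^q}2^{-|\epsilon|}e^{i\ip{\xi_\epsilon}x},\qquad\xi_\epsilon=\sum_p\epsilon_p\xi_p,\quad|\epsilon|=\sum_p|\epsilon_p| .
\]
For $\epsilon\neq0$, put $z_\epsilon=1$ if the last non-zero entry of $\epsilon$ is $1$, and $z_\epsilon=c$ if it is $-1$. As $l\to\infty$, we have $|\xi_\epsilon|\to\infty$, and $z_\epsilon\theta(t\xi_\epsilon)\to\theta_+$ by \eqref{eq:mod}. Define
\[
f=\sum_{\epsilon\neq0}2^{-|\epsilon|}z_\epsilon f_{\xi_\epsilon},\qquad b(x)=\sum_{p=1}^qe^{-i\ip{\xi_p}x}.
\]
By Lemma \ref{lem:packet}, $\theta(tD)f-(\Pi-1)g\,\theta_+\to0$ in $L^1(dw)$. Since $\Pi\geq0$, the same lemma and the Riemann--Lebesgue lemma give
\begin{equation}\label{eq:riemann}
\limsup_{l\to\infty}\|\theta(tD)f\|_1\le2|\theta_+|,\qquad\lim_{l\to\infty}\int fb\,dw=\frac q2 .
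\end{equation}

On the other hand, $\|b\|_{\BMO}\lesssim\sqrt q$ for $l\geq2$. Indeed, take a ball $B'$ of radius $r$. The terms of $b$ with $r|\xi_p|\le1$ have total oscillation $O(1)$ on $B'$. Let $b'$ be the sum of the other terms. We have $w(x)\lesssim r^{-N}w(B')$ on $B'$. Majorizing the indicator of $B'$ by a Gaussian, we get
\[
\frac1{w(B')}\int_{B'}|b'|^2\,dw\lesssim\sum_{r|\xi_p|>1,\ r|\xi_{p'}|>1}e^{-r^2|\xi_p-\xi_{p'}|^2/4}\lesssim q .
\]
Now duality, \eqref{eq:lowert} and \eqref{eq:riemann} give $q\lesssim\sqrt q\,|\theta_+|$, which is false for large $q$. Thus \eqref{eq:tri} holds, and the proof of Theorem \ref{teo:all} is complete. \qed

\subsection{Proof of Corollary \ref{cor:FS}}
If \eqref{eq:tri} holds, then by \eqref{eq:lower} the map $\bS$ embeds $\HD$ isomorphically in $L^1(dw;\mathbb C^n)$. By the Hahn--Banach theorem, the functional defined by $b\in\BMO$ extends to this space with comparable norm. The extension is represented by bounded functions $g_1,\dots,g_n$, and these give the decomposition. Conversely, by duality the decomposition implies \eqref{eq:lower} for $f\in\HD$. This is all that was used in Section \ref{sec:nec}. \qed

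\subsection{Proof of Proposition \ref{prop:red}}
Suppose that $\beta$ is a continuous unimodular function and that $\beta(D)$ is an automorphism of $L^1(dw)$. By \eqref{eq:riesz}, the system with symbol
\[
\theta(\xi)=\big(1,\beta(\xi)\xi_1/|\xi|,\dots,\beta(\xi)\xi_N/|\xi|\big)
\]
characterizes $\HD$. Wherever $\beta(-\xi)=-\beta(\xi)$, we have $\theta(\xi)=\theta(-\xi)$ and so $\mathfrak s(\xi)=0$. It suffices to find $\beta$ for which this happens on an unbounded set.

If $N=1$ and $R=\emptyset$, take $\beta(\xi)=e^{i\xi}$, so that $\beta(D)$ is a translation. Otherwise, let $\RN=X'\oplus X''$ be a non-trivial orthogonal decomposition with $R\subset X'\cup X''$. The measure $dw$ and the kernel $E$ factor accordingly. Choose $\zeta\in X'\setminus\{0\}$ and a real $\varphi\in C_c^\infty(X')$ with $\varphi(\zeta)=\pi$ and $\varphi(-\zeta)=0$. Put $\beta(\xi'+\xi'')=e^{i\varphi(\xi')}$. The functions $e^{\pm i\varphi}-1$ belong to $C_c^\infty(X')$. By \eqref{eq:smooth} on $X'$ and Fubini's theorem, $\beta(D)$ and its inverse are bounded on $L^1(dw)$. Finally, $\beta(-\xi)=-\beta(\xi)$ on $\zeta+X''$. \qed

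\appendix

\section{Proof of Lemma \ref{lem:pot}}

Put $\tilde a_l=b_p$ if $|a_l-b_p|\le\rho$ for some $p$, which is then unique. Otherwise put $\tilde a_l=a_l$. Let
\[
\nu_p=k_p-\sum_{l:\ \tilde a_l=b_p}k_l .
\]
Suppose first that $\nu_p\le0$ for all $p$. Then each $b_p$ equals at least one $\tilde a_l$, and hence, by counting, exactly one. This defines a permutation $\pi$ with $|a_{\pi(p)}-b_p|\le\rho$ and $k_{\pi(p)}\geq k_p$. Summing over $p$, we see that $k_{\pi(p)}=k_p$. This is the first alternative.

Suppose now that $\mathcal P=\{p:\nu_p>0\}$ is non-empty. The numbers $\nu_p$ belong to a finite set determined by $k_1,\dots,k_q$. So there is $\eta\in(0,1]$, depending only on these exponents, with $\nu_p\geq\eta$ for $p\in\mathcal P$. Define $\tilde\Phi$ in the same way as $\Phi$, with $\tilde a$ in place of $a$. Since $|z-b_p|\geq\rho$ for all $p$, we have $|z-a_l|\le2|z-\tilde a_l|$ for all $l$. Thus $\Phi(z)\lesssim\tilde\Phi(z)$.

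The function $\log\tilde\Phi$ is subharmonic outside $\{b_p:p\in\mathcal P\}$. It extends harmonically to $\infty$, because the exponents in the numerator and in the denominator have the same sum. Apply the maximum principle on the Riemann sphere with the discs $\{|\zeta-b_p|<\rho\}$, $p\in\mathcal P$, removed. We find $p\in\mathcal P$ and $\zeta$ with $|\zeta-b_p|=\rho$ such that
\[
\tilde\Phi(z)\le\tilde\Phi(\zeta)=\rho^{-\nu_p}\prod_{l:\ \tilde a_l\neq b_p}|\zeta-\tilde a_l|^{k_l}\prod_{l\neq p}|\zeta-b_l|^{-k_l}.
\]
If $\tilde a_l\neq b_p$, then $|a_l-b_p|>\rho$, and so $|\zeta-\tilde a_l|\le|a_l-b_p|+2\rho\le3|b_p+i-a_l|$. If $l\neq p$, then $|\zeta-b_l|\geq\frac34|b_p-b_l|\geq\frac12|b_p+i-b_l|$. The remaining factors of $\Phi(b_p+i)$ are at least $1$, since the $a_l$ and $b_p$ are real. Hence $\tilde\Phi(\zeta)\lesssim\rho^{-\eta}\Phi(b_p+i)$, which is the second alternative. \qed

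\end{document}
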